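# Optimal Load-Frequency Control Without Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communication between buses is widely regarded as necessary for restoring the nominal frequency at minimum cost. This paper shows that it is not, and determines what is lost without it. In the proposed time-invariant controller, each bus measures only its own frequency and averages its price over its own past instead of over its neighbors. We prove that the closed loop converges globally to the nominal frequency and the exact optimal dispatch, for all gains and on every connected network, if and only if the averaging window has infinite mean. Convergence extends to stable nonlinear and lossy grids at low gain. The frequency deviation can be made $O(t^{-\alpha})$ for any $\alpha<1$. This is sharp: no communication-free controller, however nonlinear or time-varying, can be optimal for all convergent disturbances and have integrable frequency deviations. Lastly, line limits and tie-line schedules are enforced by a clocked algorithm in which each bus reads its congestion signal from its own phase angle.

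## I. Introduction

After a power imbalance, frequency control should return the grid to its nominal frequency and divide the correction among the available resources at least cost. Frequency can be measured everywhere. The least-cost allocation, however, depends on the costs and disturbances of the whole network. As control moves to large numbers of flexible loads, the amount of communication needed to find this allocation becomes a central question.

Optimality is usually obtained by exchanging messages, through primal-dual dynamics [1]–[3], distributed averaging [4], [5], or a broadcast signal [6]; see [7] for a recent overview. The automatic load control (ALC) algorithm of Chen, Zhao and Li [1] is the starting point of this paper. It reduces the requirements to local frequency and flow measurements, the local damping coefficient, and messages between adjacent buses. It converges exponentially when capacity limits are ignored.

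The standard controllers without messages give up one of the two goals. Proportional control shares the imbalance optimally but leaves a frequency offset [8]. Decentralized integral control removes the offset but misallocates the load [9], [10]. Leaky integral control, the closest earlier work, makes the offset small but not zero [10]. This has led to the view, stated for example in [11], that achieving both goals requires communication. Exact pricing from frequency alone is possible in a model with one common frequency [12], where the network case is left as future work. Controllers can also signal to each other through the plant [13], for instance by injecting an auxiliary AC signal into a microgrid [14].

This paper makes three contributions.

1. **Exact optimality without communication.** Theorem 1 gives a time-invariant controller that achieves both goals and respects the load limits at all times. It uses no messages, probing signals, common clock, or network parameters. Theorem 2 extends it to general stable grid models.
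2. **The exact cost of removing communication.** Theorem 4 limits all communication-free controllers, and the rates of Theorem 3 meet these limits. In particular, the frequency deviation of an exact controller can belong to $L^q$ if and only if $q>1$.
3. **Network constraints.** Theorem 5 solves the optimal load control problem with line limits and area balance, using local measurements, a common clock and vanishing load probes.

Several ingredients are borrowed. At low frequencies, the controller of Theorem 3 is a fractional integrator, a device already used for tuning load-frequency loops [15]. The energy estimate rests on the convexity inequality behind Zames–Falb multipliers [16], and the rate proof uses the rescaling method of [17]. The general grid model is in the spirit of [18]. Reading gradients from a reciprocal network is the idea of the adjoint network method [19] and of equilibrium propagation [20].

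Section II states the problem. Section III presents the controller and its convergence. Section IV gives the rates and the fundamental limits. Section V treats network constraints, and Section VI concludes.

**Notations.** $\|\cdot\|$ is the Euclidean norm, $\mathbf 1$ is the all-ones vector, and $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$. We write $\langle t\rangle:=1+t$ and $(h*v)(t):=\int_0^\infty h(s)v(t-s)\,ds$. Signals defined for $t\ge0$ are extended by zero. Input signals are bounded and piecewise continuous. The constant $C$ may change from line to line.

## II. System Model and Problem Formulation

### A. Dynamic Network Model

We use the model of [1]. The network is a connected graph with buses $\mathcal N$, lines $\mathcal E$ and node-branch incidence matrix $A$. The line flows are $P=BA^\top\theta$, where $B=\mathrm{diag}(B_{ij})\succ0$. With $L:=ABA^\top$, the deviations from the nominal operating point obey

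$$\dot\theta=\omega,\qquad M\dot\omega+D\omega+L\theta=p-d. \tag{1}$$

Here $\omega$ is the frequency, $p$ is the uncontrollable injection and $d$ is the controllable load. The matrices $M$ and $D$ are diagonal with $D_i>0$. Generator buses have $M_i>0$, and load buses have $M_i=0$. Let $D_\Sigma:=\sum_iD_i$ and $\vartheta:=\Pi\theta$.

With zero input, the energy $\frac12\omega^\top M\omega+\frac12\vartheta^\top L\vartheta$ has derivative $-\omega^\top D\omega$, and $\omega\equiv0$ forces $\vartheta=0$. Hence (1) is exponentially stable in $(\vartheta,\omega)$, and bounded inputs keep these variables bounded.

### B. Optimal Load Control Problem

Let $\mathcal A_1,\dots,\mathcal A_m$ be the control areas. The optimal load control (OLC) problem is

$$\min_{d,\theta}\ c(d):=\sum_i c_i(d_i) \tag{2a}$$

$$\text{s.t.}\quad L\theta=p-d,\qquad \underline d\le d\le\overline d, \tag{2b}$$

$$\underline P\le BA^\top\theta\le\overline P,\qquad \sum_{i\in\mathcal A_a}(p_i-d_i)=0\quad\forall a. \tag{2c}$$

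The load limits are finite. As in [2], the line limits apply to the actual flows. For a single area, (2) is the problem of [1].

Until Section V we omit (2c) and call the remainder the *dispatch problem*. Its power flow constraint is equivalent to $\mathbf 1^\top d=\mathbf 1^\top p$.

**Assumption 1.** Each $c_i$ is twice differentiable, with $0<\mu\le c_i''\le\ell$.

The response of load $i$ to a price $y$ is

$$\phi_i(y):=\arg\min\{c_i(x)-yx:\ \underline d_i\le x\le\overline d_i\}.$$

This function is nondecreasing and $1/\mu$-Lipschitz. Its slope is at least $1/\ell$ where the load is strictly inside its limits. We write $\phi(\lambda):=(\phi_i(\lambda_i))_i$.

Call $p$ *regular* if the dispatch problem is feasible and its solution $d^*$ has some load $i_0$ strictly inside its limits. By the KKT conditions, $d^*=\phi(\lambda^*\mathbf 1)$ for a unique price $\lambda^*$.

The next assumption excludes trivial allocation problems and is used only for negative results.

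**Assumption 2.** There is an open interval $J$ of prices at which loads 1 and 2 are both strictly inside their limits.

### C. Communication-Free Control

A controller is *communication-free* if each $d_i$ is a causal function of the frequency and the incident line flows measured at bus $i$. This function may be nonlinear and time-varying, have unlimited memory, and depend on all costs and network parameters. We assume that closed-loop trajectories exist for all time.

A controller is *exact* if every closed-loop trajectory satisfies $\omega\to0$ and $d\to d^*$ under the following conditions:

- the initial state of the network is arbitrary;
- $p(t)$ converges to a regular vector, whose optimal dispatch is $d^*$;
- the frequencies are measured exactly, and any errors in the flow measurements tend to zero.

## III. Communication-Free Automatic Load Control

### A. Time-Averaging Algorithm

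A two-bus example motivates the design. Take two identical load buses with damping $D$, joined by a line with constant $B$. Let $d_i=\lambda_i$, where the price is obtained by filtering the local frequency: $\hat\lambda_i=K(s)\hat\omega_i$. Then

$$\hat\omega_1+\hat\omega_2=\frac{\hat p_1+\hat p_2}{D+K},\qquad \hat\lambda_1-\hat\lambda_2=\frac{sK\,(\hat p_1-\hat p_2)}{2B+s(D+K)}.$$

As $s\to0$, frequency restoration needs $K(s)\to\infty$, and equal prices need $sK(s)\to0$. A rational filter cannot do both, but $s^{-\alpha}$ with $0<\alpha<1$ can.

To realize such a filter, define a *window* to be a probability density of the form

$$w(t)=\int\xi e^{-\xi t}\,\pi(d\xi),$$

where $\pi$ is a probability measure on $(0,\infty)$. Thus $w$ is a mixture of first-order low-pass filters. Its tail is $\bar w(t):=\int_t^\infty w$, and its mean is $\int_0^\infty\bar w$. For example, a Gamma distribution $\pi$ gives $\bar w(t)=\langle t\rangle^{-\alpha}$.

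**Algorithm 1.** All buses use the same window $w$ and gains $\tau,\beta>0$. Bus $i$ runs

$$\tau\dot\lambda_i=\omega_i+\nu_i-\beta(\lambda_i-w*\lambda_i),\qquad d_i=\phi_i(\lambda_i). \tag{3}$$

Here $\nu_i$ is the error of the frequency sensor. A bounded memory of a finite period before $t=0$ adds an integrable term to $\nu_i$. The results below therefore allow the buses to be switched on at different times.

The closed loop is a globally Lipschitz Volterra system, so it has a unique global solution. Integrating (3) gives

$$\tau\lambda+\beta\,\bar w*\lambda=\tau\lambda(0)+\int_0^t(\omega+\nu)\,ds. \tag{4}$$

**Lemma 1.** *Let $w$ have infinite mean. There is a bounded nonincreasing function $r\ge0$ with $\int_0^\infty r=1$ such that $k(t):=\tau^{-1}\int_t^\infty r$ satisfies*

$$\tau k+\beta\,\bar w*k=1. \tag{5}$$

*Define $\zeta:=k*\omega$ and $\mathcal Hv:=(v-r*v)/\tau$. Then*

$$\lambda=\zeta+\tau k\,\lambda(0)+k*\nu,\qquad \dot\zeta=\mathcal H\omega,\qquad \Pi\zeta=\mathcal H\vartheta-k\,\vartheta(0). \tag{6}$$

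*Proof.* The kernel $g:=\beta\bar w/\tau$ is bounded and completely monotone. The resolvent of such a kernel, defined by $r+g*r=g$, is completely monotone and integrable [21, Ch. 5, Thm. 3.1]. In particular, $0\le r\le g$. Its Laplace transform $\hat g/(1+\hat g)$ tends to 1 as $s\downarrow0$, because $\int g=\infty$. Hence $\int r=1$.

Integrating $r+g*r=g$ gives (5), and then (4) gives the formula for $\lambda$. The other two formulas follow from $(k*v)'=\mathcal Hv$ and $k*\dot v=\mathcal Hv-k\,v(0)$. ∎

### B. Asymptotic Convergence and Main Advantages

**Theorem 1.** *Let Assumption 1 hold, and let $\tau,\beta>0$ be arbitrary.*

*(a) Suppose that $w$ has infinite mean. Let $p(t)$ converge to a regular vector, and let $\nu$ be a sum of an integrable term and a term that is $o(\bar w(t))$. Then, from every initial state, the solution of (1), (3) satisfies*

$$\omega(t)\to0,\qquad\lambda(t)\to\lambda^*\mathbf 1,\qquad d(t)\to d^*.$$

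*In particular, Algorithm 1 is exact.*

*(b) If $w$ has finite mean and Assumption 2 holds, then Algorithm 1 fails to reach $d^*$ for some regular step disturbance, even from rest and with $\nu=0$.*

With an infinite-mean window, the natural storage function of the controller is infinite when $\lambda^*\neq0$, so the usual invariance argument does not apply. We replace it by the following lemma, proved in Appendix A.

**Lemma 2.** *Let each $\psi_i$ be nondecreasing and Lipschitz with $\psi_i(0)=0$. Suppose that $|\psi_{i_0}(y)|\ge|y|/\ell$ near $y=0$ for some $i_0$. Then every bounded continuous solution $(\vartheta,\omega,\lambda)$ on $(-\infty,0]$, with $\vartheta\perp\mathbf 1$, of*

$$\dot\vartheta=\Pi\omega,\qquad M\dot\omega+D\omega+L\vartheta+\psi(\lambda)=0, \tag{7a}$$

$$\tau\dot\lambda=\omega-\beta(\lambda-w*\lambda),\qquad\dot\lambda=\mathcal H\omega, \tag{7b}$$

$$\Pi\lambda=\mathcal H\vartheta \tag{7c}$$

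*is identically zero.*

*Proof of Theorem 1.* (a) We have $k\to0$, and $k*\bar w\le1/\beta$ by (5). Hence $k*\nu\to0$, and (6) gives $\lambda-\zeta\to0$.

*Step 1) Boundedness.* The loads are bounded, so $\vartheta$ and $\omega$ are bounded. By (6), so are $\dot\zeta$ and $\Pi\zeta$.

Let $y:=k*\mathbf 1^\top(p-d)$. Summing (1) over the buses gives

$$y=\mathbf 1^\top D\zeta+\mathbf 1^\top M\big(\mathcal H\omega-k\,\omega(0)\big).$$

Therefore $y-D_\Sigma\lambda_i$ is bounded for every $i$. By (5),

$$\tau\dot y=\mathbf 1^\top(p-d)-\beta(y-w*y).$$

If $y$ is large, then every $\lambda_i$ exceeds $\lambda^*+1$. Since $\phi_{i_0}$ is strictly increasing at $\lambda^*$, the first term on the right is then negative for large $t$. The second term is nonpositive whenever $y>0$ equals its running maximum. Thus $y$ is bounded above, and by symmetry it is bounded below. Hence $\lambda$ and $\zeta$ are bounded.

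*Step 2) Convergence.* Let $\vartheta^*\perp\mathbf 1$ solve $L\vartheta^*=\lim p-d^*$. For any $t_n\to\infty$, consider the translates

$$(\vartheta-\vartheta^*,\ \omega,\ \zeta-\lambda^*\mathbf 1)(t_n+\cdot).$$

The signals $\vartheta$, $\zeta$ and the generator frequencies are bounded and Lipschitz. The load-bus frequencies are determined algebraically by (1). So a subsequence converges locally uniformly on $(-\infty,0]$.

The convolutions with $w$ and $r$ pass to the limit by dominated convergence. Both kernels have integral one, so subtracting constants does not affect the limiting equations. The limit therefore solves (7) with $\psi_i(y)=\phi_i(\lambda^*+y)-d_i^*$, and it vanishes by Lemma 2. As the sequence $t_n$ was arbitrary, part (a) follows.

(b) Take $y\in J$ and $p=Le_1+\phi(y\mathbf 1)$, where $e_1$ is the first unit vector. Suppose that $d\to d^*=\phi(y\mathbf 1)$. Then $\lambda_1,\lambda_2\to y$, and (4) shows that $\theta_1$ and $\theta_2$ both converge to $(\tau+\beta\int\bar w)y$. But (1) gives $L\theta\to Le_1$, so $\theta_1-\theta_2\to1$. This is a contradiction. ∎

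**Remark 1.** (Sensing and Communication) Compared with ALC [1] on the dispatch problem, Algorithm 1 needs no messages, no flow measurements and no damping coefficients. It also keeps every load within its limits throughout the transient.

**Remark 2.** (Steady-State Arguments) The usual case for communication is that a controller at equilibrium sees $\omega_i=0$ and so cannot tell whether its price agrees with the others. Indeed, every infinite constant price history is an equilibrium of (3) when $\omega=\nu=0$. Theorem 1 shows that the non-optimal equilibria cannot be approached by controllers switched on at a finite time. By (4), a lasting price difference would make an angle difference grow like $\int_0^t\bar w$, whereas the angle differences are bounded.

### C. Nonlinear and Lossy Grids

The structure of (1) can be dispensed with if the gain $1/\tau$ is small. Consider any causal grid model with a constant disturbance, input $d\in[\underline d,\overline d]$, and continuous outputs $\omega=\dot\theta$ and $\vartheta=\Pi\theta$.

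**Assumption 3.** There are Lipschitz steady-state maps $\omega^s(d)\in\mathbb R$ and $\vartheta^s(d)$, and constants $\rho,C_1,c_0>0$, with the following properties.

(i) For each initial state under consideration, there is $C_0$ such that, for every input and every constant $d^\circ\in[\underline d,\overline d]$,

$$\|\omega(t)-\omega^s(d^\circ)\mathbf 1\|+\|\vartheta(t)-\vartheta^s(d^\circ)\|\le C_0e^{-\rho t}+C_1\sup_{0\le s\le t}e^{-\rho(t-s)}\|d(s)-d^\circ\|.$$

(ii) The function $f(y):=\omega^s(\phi(y\mathbf 1))$ has a zero $\lambda^*$, and

$$\mathrm{sign}(\lambda^*-y)\,f(y)\ge c_0\min\{1,|y-\lambda^*|\}\quad\text{for all }y.$$

Property (i) holds near any exponentially stable synchronous operating point of a smooth model, provided the load ranges are small enough. Such a model may include AC power flow, losses, turbines and inverters. Property (ii) says that additional load lowers the frequency and that the loads can absorb the imbalance.

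**Theorem 2.** *Under Assumptions 1 and 3, there is $\tau_0$ such that the following holds for all $\tau\ge\tau_0$, all $\beta>0$, all infinite-mean windows and all $\nu$ as in Theorem 1. Algorithm 1 yields $\omega\to0$ and $d\to d^*:=\phi(\lambda^*\mathbf 1)$.*

The limit $d^*$ is the least-cost allocation of the total load adjustment $\mathbf 1^\top d^*$. The proof is in Appendix B.

## IV. Convergence Rate, Robustness and Fundamental Limits

### A. Convergence Rate Analysis

We return to the model (1).

**Theorem 3.** *Let Assumption 1 hold, and let $\bar w(t)=\langle t\rangle^{-\alpha}$ with $0<\alpha<1$. Let $p$ be constant and regular, and let $\nu=0$. For all $\tau,\beta>0$ and every initial state, there is $C$ such that*

$$\|\omega(t)\|\le C\langle t\rangle^{-\alpha},\qquad\|d(t)-d^*\|\le C\langle t\rangle^{-\min\{\alpha,1-\alpha\}}. \tag{8}$$

The proof is in Appendix C. It allows saturated loads and needs no strict complementarity.

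### B. Limits of All Communication-Free Controllers

The rates (8) are much slower than the exponential rates obtained with communication [1], [5]. We now show that this cannot be avoided.

Fix any $z\perp\mathbf 1$. For $y\in J$, the step disturbance $p^y:=z+\phi(y\mathbf 1)$ is regular and has optimal price $y$. Given a controller, let $(\theta^y,\omega^y,d^y)$ be a response to this step, from rest and with exact sensors.

**Theorem 4.** *Under Assumptions 1 and 2, every exact communication-free controller has the following properties.*

*(a) $\int_0^\infty\|\omega^y\|\,dt=\infty$ for all $y\in J$, with at most one exception.*

*(b) Let $y\ne y'$ be in $J$, and give the frequency sensor at bus 1 the vanishing error $\nu_1=\omega_1^y-\omega_1^{y'}$. Then, for some disturbance with a regular limit and some vanishing flow errors, the loads converge to a non-optimal point.*

*Proof.* For $y\neq y'$ in $J$, define $\tilde d_1:=\phi_1(y)$ and $\tilde d_i:=\phi_i(y')$ for $i\ne1$. Let $\tilde p:=z+\tilde d$. Some price between $y$ and $y'$ balances $\tilde p$, so $\tilde p$ is regular. The point $\tilde d$ is not optimal for $\tilde p$, because loads 1 and 2 are interior and have different marginal costs.

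By exactness and the stability of (1), both $L\theta^y$ and $L\theta^{y'}$ converge to $z$. So the two responses have the same limiting flows.

(a) Suppose that $\omega^y$ and $\omega^{y'}$ are both integrable. Then $\theta^y$ and $\theta^{y'}$ converge, and their limits differ by a multiple of $\mathbf 1$. Adding this multiple to $\theta^{y'}$ changes no measurement. We may therefore assume that $\theta^y-\theta^{y'}\to0$.

Form a trajectory $(\theta,d)$ by taking the signals of bus 1 from response $y$, and those of all other buses from response $y'$. It satisfies (1) with

$$p_1(t)=p_1^y+[L(\theta-\theta^y)]_1,\qquad p_i(t)=p_i^{y'}+[L(\theta-\theta^{y'})]_i\quad(i\ne1).$$

Hence $p(t)\to\tilde p$.

Each bus has exactly the frequency it had in its own response. Its incident flows differ from those of that response by terms that tend to zero, and we choose its flow errors to cancel these terms. Every local controller then receives its original measurements and produces its original load. So $(\theta,d)$ is a closed-loop trajectory with $d\to\tilde d$, which contradicts exactness.

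(b) Take $\theta=\theta^{y'}$, the same loads as in (a), and

$$p(t)=p^{y'}+\big(d_1^y(t)-d_1^{y'}(t)\big)e_1\to\tilde p.$$

Then (1) holds. With the error $\nu_1$ and vanishing flow errors, bus 1 receives the measurements of response $y$. The other buses receive those of response $y'$. Again this is a closed-loop trajectory with $d\to\tilde d$. ∎

**Corollary 1.** *Let Assumptions 1 and 2 hold, and let $1\le q<\infty$. There is an exact communication-free controller with $\omega\in L^q$ after every regular step disturbance if and only if $q>1$.*

*Proof.* Theorem 4(a) excludes $q=1$. For $q>1$, apply Theorems 1 and 3 with $1/q<\alpha<1$. ∎

**Remark 3.** (Sensor Errors) With $\bar w=\langle t\rangle^{-\alpha}$, Algorithm 1 has frequency deviation $O(t^{-\alpha})$ and tolerates every sensor error that is $o(t^{-\alpha})$. By Theorem 4(b), no communication-free controller with this deviation tolerates every error that is $O(t^{-\alpha})$. The tolerance of Algorithm 1 is therefore optimal. In particular, no communication-free controller remains exact under all vanishing frequency errors. This complements the known sensitivity of decentralized integrators to sensor bias [6], [10].

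For $\alpha\ge1/2$, the two exponents in (8) add up to one. No linear time-invariant frequency feedback does better.

**Proposition 1.** *Let the costs be positive multiples of $d_i^2$, with no load limits, and let $\hat d_i=K_i(s)\hat\omega_i$. Suppose that every step response from rest satisfies $\omega=O(\langle t\rangle^{-\alpha_1})$ and $d-d^*=O(\langle t\rangle^{-\alpha_2})$, with $\alpha_1,\alpha_2\in(0,1)$. Then $\alpha_1+\alpha_2\le1$.*

*Proof.* As $s\downarrow0$, we have $s\hat\omega=O(s^{\alpha_1})$ and $s\hat d-d^*=O(s^{\alpha_2})$. A step with $\mathbf 1^\top p\ne0$ has $d_i^*\ne0$ for all $i$. Hence $1/K_i(s)=O(s^{\alpha_1})$.

A step $p\ne0$ with $\mathbf 1^\top p=0$ has $d^*=0$, so it gives $\hat\omega=O(s^{\alpha_1+\alpha_2-1})$. On the other hand, $L\theta(t)\to p$, so $L\hat\omega=sL\hat\theta\to p\ne0$. Thus $\alpha_1+\alpha_2\le1$. ∎

## V. Line Limits and Tie-Line Schedules

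We now restore the constraints (2c). Optimal prices then differ from bus to bus, and we obtain these differences from the response of the network to small load probes. In this section the buses share a clock and measure their incident flows. Each bus knows $m$, its own cost and limits, and the constants, limits and end areas of its incident lines.

### A. Reformulated Constraints

Let $Q:=I-D\mathbf 1\mathbf 1^\top/D_\Sigma$. Under a constant load $u$, the network (1) settles to

$$\omega^s(u)=\frac{\mathbf 1^\top(p-u)}{D_\Sigma},\qquad P^s(u)=BA^\top L^\dagger Q(p-u).$$

Let $\mathbf 1_a$ be the indicator vector of area $a$. Its net export, divided by $D_\Sigma$, is $\chi_a(u):=\mathbf 1_a^\top AP^s(u)/D_\Sigma$. Write $\mathrm{clip}$ for projection onto the relevant limits, and define

$$G(u):=\frac{D_\Sigma}2\Big(\omega^s(u)^2+\sum_a\chi_a(u)^2\Big)+\frac12\|P^s(u)-\mathrm{clip}\,P^s(u)\|^2.$$

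The function $G$ is convex. A load vector within its limits is feasible for (2) exactly when $G(u)=0$. Differentiation gives

$$-\nabla G(u)=\omega^s(u)\mathbf 1+Q^\top L^\dagger AB\,\sigma(u), \tag{9}$$

where, with $a(i)$ denoting the area of bus $i$,

$$\sigma_{ij}:=P^s_{ij}-\mathrm{clip}\,P^s_{ij}+\chi_{a(i)}-\chi_{a(j)}. \tag{10}$$

The last term of (9) involves the whole network model. However, the network itself evaluates it.

**Lemma 3.** *If a constant injection $v\perp\mathbf 1$ is added to (1), the resulting change in $\theta$ converges exponentially to $Q^\top L^\dagger v$.*

*Proof.* By linearity, the change $\xi$ solves (1) from rest with input $v$. Hence $L\xi\to v$ and $\dot\xi\to0$ exponentially. Also, $\mathbf 1^\top(M\dot\xi+D\xi)$ stays zero. The unique vector with $L\xi=v$ and $\mathbf 1^\top D\xi=0$ is $Q^\top L^\dagger v$. ∎

### B. Probing Algorithm and Its Convergence

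**Algorithm 2.** Bus $i$ keeps a set-point $u_i\in[\underline d_i,\overline d_i]$. Round $n=1,2,\dots$ consists of $m+3$ slots of length $T_n=\log^2(n+1)$. Let

$$\eta_n=n^{-1/4},\qquad\gamma_n=n^{-3/4},\qquad\delta_n=n^{-1},\qquad\varepsilon_n=n^{-2}.$$

In each slot the load is $d_i=\mathrm{clip}(\tilde u_i-\varepsilon_nv_i)$, where $\tilde u:=(1-\delta_n)u+\delta_n(\underline d+\overline d)/2$. The probe $v_i$ is chosen as follows.

1. *Slot 0.* Set $v_i=0$. At the end, record the frequency $\omega_i^0$ and the incident flows.
2. *Slots $a=1,\dots,m$.* A bus in area $a$ sets $v_i$ to its recorded net outflow over tie lines. All other buses set $v_i=0$. At the end, every bus records $(\omega_i-\omega_i^0)/\varepsilon_n$ as its estimate of $\chi_a$.
3. *Slot $m+1$.* Set $v_i=0$.
4. *Slot $m+2$.* Evaluate (10) on the incident lines from the local records, and set $v_i=(AB\sigma)_i$. Record the phase shift $\xi_i:=\varepsilon_n^{-1}\int(\omega_i-\omega_i^0)\,dt$ over the slot.

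The round ends with the update

$$u_i\leftarrow\mathrm{clip}\big(u_i-\gamma_nc_i'(u_i)+\eta_n(\omega_i^0+\xi_i)\big). \tag{11}$$

**Theorem 5.** *Let Assumption 1 hold, let the sensors be exact, and let $p(t)$ be eventually constant with (2) feasible. Suppose that $\underline d_i<\overline d_i$ at both ends of every tie line and of every line with a finite limit. Then, from every initial state, Algorithm 2 yields $\omega\to0$, and $(d,P)$ converges to the optimal loads and flows of (2). The load limits hold at all times.*

*Proof.* *Step 1) The measurements give the gradient.* Call an error negligible if it decays faster than every power of $n$. The loads are bounded and (1) is exponentially stable. So at the end of each slot, the network differs negligibly from its steady state. Negligible errors remain negligible after multiplication by $T_n/\varepsilon_n$.

In particular, slot 0 records $\omega^s(\tilde u)$ and $P^s(\tilde u)$ up to negligible errors. The area probes are therefore bounded. Since $\varepsilon_n/\delta_n\to0$, bounded probes are not clipped for large $n$. A bus with $\underline d_i=\overline d_i$ never probes.

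In slot $a$, the steady frequency shifts by $\varepsilon_n\mathbf 1^\top v/D_\Sigma$. So every bus obtains $\chi_a(\tilde u)$ up to a negligible error. The last probe is then $AB\sigma(\tilde u)$ up to a negligible error, and it is also unclipped for large $n$. By Lemma 3, (9) and the Lipschitz continuity of $\nabla G$,

$$\omega^0+\xi=-\nabla G(u)+O(\delta_n). \tag{12}$$

*Step 2) The set-points converge.* Let $d^*$ solve (2), and let $E_n:=\|u-d^*\|^2$ in round $n$.

By Hoffman's bound [22], the distance to a nonempty polyhedron is at most a constant times the constraint violation. So there is a feasible $u'$ with $\|u-u'\|\le C\sqrt{G(u)}$. Since $\nabla c(d^*)^\top(u'-d^*)\ge0$, strong convexity gives

$$\nabla c(u)^\top(u-d^*)\ge\mu E_n-C\sqrt{G(u)}.$$

We also have $\nabla G(u)^\top(u-d^*)\ge G(u)$ and $\|\nabla G\|^2\le CG$. Clipping is nonexpansive, so (11) and (12) give, for large $n$,

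$$\begin{aligned}E_{n+1}&\le(1-2\mu\gamma_n)E_n+C\gamma_n\sqrt G-\eta_nG+C(\gamma_n^2+\eta_n\delta_n)\\&\le(1-2\mu\gamma_n)E_n+C(\gamma_n^2/\eta_n+\eta_n\delta_n).\end{aligned}$$

The last term is $O(n^{-5/4})=o(\gamma_n)$, and $\sum\gamma_n=\infty$. Hence $E_n\to0$. Since $d-u=O(\delta_n)$, we obtain $d(t)\to d^*$. The stability of (1) gives the convergence of $\omega$ and $P$. ∎

**Remark 4.** Unlike Algorithm 1, Algorithm 2 deliberately uses the grid to carry signals. Theorem 5 is also less robust than Theorem 1, since it does not cover sensor errors or slowly converging disturbances.

## VI. Conclusion

Exact frequency restoration and optimal dispatch do not require communication. Averaging each price over its own past achieves both precisely when the window has infinite mean. Communication is needed for integrable frequency deviations, and for tolerance to arbitrary vanishing frequency errors. Line limits and tie-line schedules can also be met without messages, at the cost of a common clock and vanishing probes. The results are asymptotic, and no numerical study is included. It remains open whether the network constraints can be handled by a time-invariant controller with the robustness of Algorithm 1.

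## Appendix A: Proof of Lemma 2

For $T\ge1$, define

$$\|v\|_T^2:=\sup_{t\le0}\frac1T\int_{t-T}^t\|v(s)\|^2ds.$$

A delay does not increase this norm, and $\|h*v\|_T\le\|h\|_{L^1}\|v\|_T$ by Minkowski's inequality. The constants below may depend on the solution, but not on $T$.

*Step 1) The frequency controls the other variables.* Let $b:=L\vartheta+\psi(\lambda)=-M\dot\omega-D\omega$. Integration by parts gives

$$b(t)=-M\big(\omega(t)-\omega(t-1)\big)-\int_0^1D\omega(t-s)\,ds+\int_0^1(1-s)\dot b(t-s)\,ds. \tag{13}$$

Here $\|\dot b\|\le C(\|\omega\|+\|\dot\lambda\|)$ almost everywhere, and $\dot\lambda=\mathcal H\omega$. Therefore $\|b\|_T\le C\|\omega\|_T$.

Write $\lambda=y\mathbf 1+\Pi\lambda$. Then $\mathbf 1^\top b=\sum_i\psi_i(y)+O(\|\Pi\lambda\|)$. All the terms $\psi_i(y)$ have the same sign. Since $y$ is bounded, the hypothesis on $\psi_{i_0}$ gives $|y|\le C|\psi_{i_0}(y)|$. Together with $L\vartheta=b-\psi(\lambda)$, this yields

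$$\|\lambda\|+\|\vartheta\|\le C(\|b\|+\|\Pi\lambda\|).$$

By (7c), $\Pi\lambda(t)=\tau^{-1}\int_0^\infty r(s)(\vartheta(t)-\vartheta(t-s))\,ds$. Splitting the integral at $s=R$ gives

$$\|\Pi\lambda\|_T\le\frac R\tau\|\omega\|_T+2k(R)\|\vartheta\|_T.$$

Since $k(R)\to0$, we can fix $R$, independently of $T$, so that the last term is absorbed. Thus

$$\|\lambda\|_T+\|\vartheta\|_T\le C\|\omega\|_T. \tag{14}$$

*Step 2) Energy estimate.* Define

$$\Psi(t):=\sum_i\int_0^{\lambda_i(t)}\psi_i(y)\,dy,\qquad V:=\tfrac12\omega^\top M\omega+\tfrac12\vartheta^\top L\vartheta+\tau\Psi.$$

Then $0\le\Psi\le C\|\lambda\|^2$. By convexity,

$$\psi(\lambda(t))^\top\big(\lambda(t-s)-\lambda(t)\big)\le\Psi(t-s)-\Psi(t).$$

Hence (7a) and (7b) give

$$\dot V\le-\omega^\top D\omega+\beta(w*\Psi-\Psi). \tag{15}$$

Fix $t\le0$ and $t_0\in[t-2T,t-T]$. The part of the interval $[t_0-s,t-s]$ lying outside $[t_0,t]$ starts at $t_0-s$ and has length at most $\min\{s,2T\}$. Integrating (15) over $[t_0,t]$, and using $V\ge0$ and $\Psi\ge0$, therefore gives

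$$\int_{t-T}^t\omega^\top D\omega\le V(t_0)+\beta\int_0^\infty w(s)\int_0^{\min\{s,2T\}}\Psi(t_0-s+s')\,ds'\,ds.$$

Average over $t_0$, take the supremum over $t$, and apply (14). Since $\int_0^\infty w(s)\min\{s,2T\}\,ds=\int_0^{2T}\bar w$, we obtain

$$T\|\omega\|_T^2\le C\Big(1+\int_0^{2T}\bar w\Big)\|\omega\|_T^2.$$

The factor in parentheses is $o(T)$, because $\bar w\to0$. So $\|\omega\|_T=0$ for large $T$, and (14) completes the proof. ∎

## Appendix B: Proof of Theorem 2

Here the constants do not depend on $\tau$, $\beta$, $w$ or the trajectory. Lemma 1 uses only $\dot\theta=\omega$, so it still applies, and $\lambda-\zeta\to0$.

Let $\Lambda:=\limsup\|d-d^*\|\le\|\overline d-\underline d\|$. By Assumption 3(i) with $d^\circ=d^*$, the signals $\omega$ and $\vartheta-\vartheta^s(d^*)$ are bounded, and their norms have upper limits at most $C_1\Lambda$. Hence (6) gives

$$\limsup\big(\|\dot\zeta\|+\|\Pi\zeta\|\big)\le C\Lambda/\tau. \tag{16}$$

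It follows that $\|d(t-s)-d(t)\|\le Cs\Lambda/\tau+o(1)$, uniformly for bounded $s$. Now apply Assumption 3(i) with $d^\circ=d(t)$. Since $d$ and $se^{-\rho s}$ are bounded,

$$\limsup|\omega_1-\omega^s(d)|\le C\Lambda/\tau.$$

Using (16) again, we obtain

$$\tau\dot\zeta_1=f(\zeta_1)+e-\beta(\zeta_1-w*\zeta_1),\qquad\limsup|e|\le C_2\Lambda/\tau. \tag{17}$$

Choose $\tau$ so that $C_2\|\overline d-\underline d\|/\tau<c_0$. The running-maximum argument in the proof of Theorem 1 shows that $\zeta_1$ is bounded.

Let $\bar y:=\limsup\zeta_1$. There are times $t_n\to\infty$ with $\zeta_1(t_n)\to\bar y$ and $\dot\zeta_1(t_n)\to0$. Since $\limsup w*\zeta_1\le\bar y$, equation (17) gives $f(\bar y)\ge-C_2\Lambda/\tau$. Assumption 3(ii) then yields $\bar y-\lambda^*\le C_2\Lambda/(c_0\tau)$. The lower limit is treated symmetrically.

Together with (16), this shows $\limsup\|\lambda-\lambda^*\mathbf 1\|\le C\Lambda/\tau$, and so $\Lambda\le C\Lambda/\tau$. For large $\tau$, this forces $\Lambda=0$. ∎

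## Appendix C: Proof of Theorem 3

Since $k$ is nonincreasing, (5) gives $(\tau+\beta\int_0^t\bar w)\,k(t)\le1$. Since $r$ is nonincreasing, $t\,r(t)\le2\tau k(t/2)$. Therefore

$$k(t)\le C\langle t\rangle^{\alpha-1},\qquad r(t)\le C\langle t\rangle^{\alpha-2}.$$

For fixed $\gamma\in(0,1)$ and all $0\le R\le t$, splitting the integral at $t/2$ gives

$$\int_R^tr(s)\langle t-s\rangle^{-\gamma}ds\le C\langle R\rangle^{\alpha-1}\langle t\rangle^{-\gamma}. \tag{18}$$

*Step 1) Bounds on increments.* Fix a horizon $\hat t$, and let

$$\Gamma=\Gamma(\hat t):=\max\Big\{1,\ \max_{t\le\hat t}\langle t\rangle^\alpha\|\omega(t)\|\Big\}.$$

The constants below do not depend on $\hat t$ or on the lag $h$.

Let $b:=L\vartheta+\phi(\lambda)-p$. This signal is bounded and satisfies (13) for $t\ge1$. By (6), $\dot\lambda=\mathcal H\omega-r\lambda(0)$. Hence (18) and (13) give

$$\|\dot\lambda(t)\|+\|b(t)\|\le C\Gamma\langle t\rangle^{-\alpha},\qquad t\le\hat t. \tag{19}$$

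For $h>0$ and $0\le t\le\hat t-h$, define

$$\Delta v(t):=v(t+h)-v(t),\qquad x:=\|\Delta\vartheta\|+\|\Delta\lambda\|,\qquad F_h(t):=\int_t^{t+h}r.$$

By Theorem 1, after some time $t_1$ the price $\lambda_{i_0}$ stays in an interval where $\phi_{i_0}$ has slope at least $1/\ell$. For $t\ge t_1$ we therefore have $\Delta d_i=s_i\Delta\lambda_i$, with $0\le s_i\le1/\mu$ and $s_{i_0}\ge1/\ell$. From $\mathbf 1^\top\Delta b=\sum_is_i\Delta\lambda_i$ and $L\Delta\vartheta=\Delta b-\Delta d$, we obtain

$$x\le C(\|\Delta b\|+\|\Pi\Delta\lambda\|).$$

For $t\ge R$, formula (6) and the boundedness of $\vartheta$ give

$$\begin{aligned}\tau\Pi\Delta\lambda(t)={}&\int_0^Rr(s)\big(\Delta\vartheta(t)-\Delta\vartheta(t-s)\big)ds+\tau k(R)\Delta\vartheta(t)\\&-\int_R^tr(s)\Delta\vartheta(t-s)\,ds+O(F_h(t)).\end{aligned}$$

The first integral has norm at most $C_R\Gamma\langle t\rangle^{-\alpha}$, because $\dot\vartheta=\Pi\omega$.

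Fix $\gamma\in(0,\alpha]$, and let $X:=\max_{t\le\hat t-h}\langle t\rangle^\gamma x(t)$. For $t\le\max\{t_1,R\}$, we use the boundedness of $x$. For larger $t$, we use the last two displays together with (18) and (19). This gives

$$X\le C_R\Gamma+C\sup_t\langle t\rangle^\gamma F_h(t)+C\langle R\rangle^{\alpha-1}X,$$

with $C$ independent of $R$. Fix $R$ so that the last term is at most $X/2$.

For every $\kappa\in[0,1]$,

$$F_h(t)\le C\min\{h\langle t\rangle^{\alpha-2},\langle t\rangle^{\alpha-1}\}\le Ch^\kappa\langle t\rangle^{\alpha-1-\kappa}.$$

Taking $\gamma=\min\{\alpha,1-\alpha\}$ and $\kappa=0$ yields

$$x(t)\le C\Gamma\langle t\rangle^{-\min\{\alpha,1-\alpha\}}. \tag{20}$$

Taking $\gamma=\alpha$ and $\kappa:=\max\{0,2\alpha-1\}<\alpha$ yields

$$x(t)\le C(\Gamma+h^\kappa)\langle t\rangle^{-\alpha}. \tag{21}$$

*Step 2) $\Gamma$ is bounded.* Suppose not. Then there are times $t_n\to\infty$ such that

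$$\Gamma_n:=\Gamma(t_n)=\langle t_n\rangle^\alpha\epsilon_n\to\infty,\qquad\epsilon_n:=\|\omega(t_n)\|.$$

By Theorem 1, $\epsilon_n\to0$. For $s\le0$, define

$$\omega_n(s):=\frac{\omega(t_n+s)}{\epsilon_n},\quad\vartheta_n(s):=\frac{\vartheta(t_n+s)-\vartheta(t_n)}{\epsilon_n},\quad\lambda_n(s):=\frac{\lambda(t_n+s)-\lambda(t_n)}{\epsilon_n}.$$

Also let $\psi_n(v):=[\phi(\lambda(t_n)+\epsilon_nv)-\phi(\lambda(t_n))]/\epsilon_n$ and $b_n:=b(t_n)/\epsilon_n$. Then

$$M\dot\omega_n+D\omega_n+L\vartheta_n+\psi_n(\lambda_n)+b_n=0. \tag{22}$$

By (19) and (21), on $[-t_n/2,0]$ we have

$$\|\omega_n\|+\|\dot\lambda_n\|+\|b_n\|\le C,\qquad\|\vartheta_n(s)\|+\|\lambda_n(s)\|\le C(1+|s|^\kappa/\Gamma_n). \tag{23}$$

The maps $\psi_n$ are uniformly Lipschitz. By (22), the $\omega_n$ are locally equicontinuous at both generator and load buses. Along a subsequence, all these objects therefore converge locally uniformly, to limits $(\vartheta_\infty,\omega_\infty,\lambda_\infty,\psi,b_\infty)$ that satisfy (22).

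By (23), the limit trajectory is bounded on $(-\infty,0]$, and $\|\omega_\infty(0)\|=1$. Each $\psi_i$ is nondecreasing and Lipschitz. Since $\epsilon_n\to0$ and $\lambda_{i_0}(t_n)\to\lambda^*$, the function $\psi_{i_0}$ has slope at least $1/\ell$ everywhere.

Both equations in (7b) also pass to the limit. To see this, split each convolution at the lag $t_n/4$.

- In $(\lambda-w*\lambda)/\epsilon_n$, the larger lags contribute $O(\bar w(t_n/4)/\epsilon_n)=O(1/\Gamma_n)$. For the smaller lags, dominated convergence applies by (23), because $\kappa<\alpha$ gives $\int w(s)s^\kappa ds<\infty$.
- In $(\mathcal H\omega-r\lambda(0))/\epsilon_n$, the larger lags contribute $O(t_n^{\alpha-1})$ by (18), and the term $r\lambda(0)/\epsilon_n$ is $O(t_n^{2\alpha-2})$. Dominated convergence applies to the smaller lags.

Since $\dot\lambda_\infty=\mathcal H\omega_\infty$, the vector $e:=\Pi\lambda_\infty-\mathcal H\vartheta_\infty$ is constant. By the slope bound on $\psi_{i_0}$, there is $\lambda^\circ=e+y\mathbf 1$ with $\mathbf 1^\top(\psi(\lambda^\circ)+b_\infty)=0$. Choose $\vartheta^\circ\perp\mathbf 1$ with $L\vartheta^\circ+\psi(\lambda^\circ)+b_\infty=0$.

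Then $(\vartheta_\infty-\vartheta^\circ,\ \omega_\infty,\ \lambda_\infty-\lambda^\circ)$ solves (7) with the nonlinearity $\psi(\lambda^\circ+\cdot)-\psi(\lambda^\circ)$. Lemma 2 gives $\omega_\infty\equiv0$, which contradicts $\|\omega_\infty(0)\|=1$.

Hence $\Gamma$ is bounded, which is the first estimate in (8). Letting $\hat t,h\to\infty$ in (20), and using the Lipschitz continuity of $\phi$, gives the second. ∎
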